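\documentclass[a4paper,10pt]{report}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem*{lemma*}{Lemma}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RC}{\mathbf{R}_{\mathrm{C}}}
\newcommand{\PN}{\mathrm{P}\mathbf{N}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RI}{\Rightarrow}
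\newcommand{\res}{{\upharpoonright}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\bind}{\mathrm{bind}}
\newcommand{\defn}{\textbf}

\title{Cantor's Theorem without Choice\\ and Subtoposes of the Effective Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

The non-degenerate subtoposes of Hyland's effective topos $\Eff$ \cite{hyl82} range from recursive mathematics at one end to the category of sets at the other. Lee \cite{lee11} and Lee and van Oosten \cite{lvo13} found a presentation of all of them, Kihara \cite{kih23} interpreted it in terms of oracles, and much is now known about how they are ordered \cite{kn26,am26}. One also wants to know which theorems are true in which of them. This paper treats \emph{Cantor's theorem}, by which we mean that there is no surjection from $\N$ onto the Dedekind reals.

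The theorem holds at the two ends for different reasons: in $\Set$ by excluded middle, and in $\Eff$ by countable choice. A subtopos in between may have neither principle. Bauer and Hanson \cite{bh24} showed that the theorem can then fail, by building a topos with countable Dedekind reals from a sequence discovered by Miller \cite{mil04}. This raises the question of what Cantor's theorem really needs. The familiar sufficient hypotheses are the following.
\begin{itemize}
\item Countable choice
\item Decidability of the relation $x\le y$ between Dedekind reals
\item Existence of suprema of inhabited bounded sets of reals (reference: \cite{blh19})
\item The Heine--Borel theorem for intervals with real endpoints
\end{itemize}
Each of these gives direct control over sequences of Dedekind reals. A hypothesis about \emph{binary sequences} seems to give none, because without choice a Dedekind real need not be the limit of any sequence of rationals. We show that such hypotheses are nevertheless enough.

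Our main result (Theorem \ref{thm:main}) holds in every topos with a natural numbers object. It says that \emph{if the Dedekind reals are countable}, then all of the following are true.
\begin{itemize}
\item Every sequence of Dedekind reals is approximated, term by term and with any prescribed errors, by a sequence of Cauchy reals. (Theorem \ref{thm:cauchy})
\item Every map of a cube into itself has approximate fixed points. The map need not be continuous, and it may be a map of the Cauchy points only. (Proposition \ref{prop:fixed})
\item The weak limited principle of omniscience, WLPO, is false. (Proposition \ref{prop:wlpo})
\item The fan theorem for decidable bars is true. (Proposition \ref{prop:fan})
\end{itemize}
Hence \emph{Cantor's theorem follows without any choice from WLPO, and also from Church's thesis}, and it holds in every locally connected Grothendieck topos. The same goes for every Cauchy complete ordered subfield of the reals that is closed under absolute value. WLPO cannot be weakened to the next omniscience principle, LLPO, which holds in the topos of \cite{bh24}. Nor can the implication from WLPO be proved by finding a real apart from a given sequence, since there may be none (Remark \ref{rmk:sheaves}).

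For subtoposes of $\Eff$ we obtain the following.
\begin{itemize}
\item The sets effective in a non-degenerate subtopos with countable reals form a countable Scott set, and every countable Scott set arises in this way. (Theorem \ref{thm:class})
\item A non-degenerate subtopos lies inside one with countable reals if and only if a set of PA degree is effective in it. (Theorem \ref{thm:class})
\item Cantor's theorem holds in Lee's subtoposes $\mathcal{O}^\alpha_m$, in the Lifschitz topos, and in every non-degenerate subtopos of the example of Pitts. (Corollary \ref{cor:examples})
\end{itemize}
The existence statements in this list are adaptations of the work of Miller and of Bauer and Hanson. What is new there is that the conditions are necessary for an arbitrary subtopos.

The proof of the main result rests on two observations. First, a single index of one suitably constructed real yields approximate solutions to a whole sequence of equations, each depending on the earlier solutions. Second, if the equations describe nested \emph{zigzags}, then one integer approximation to the first term of a solution determines integer approximations to all later terms. Together they produce Cauchy reals out of Dedekind reals.

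Some parts of the argument have predecessors. Bauer and Hanson prove Brouwer's fixed-point theorem, the failure of LPO and a Heine--Borel theorem for rational intervals in their particular topos; for the first they apply Lawvere's fixed-point theorem to an enumeration of the Hilbert cube, which we do not assume. The step from fixed points to the fan theorem is a version of the construction of Orevkov \cite{ore63} and Baigger \cite{bai85}; see Veldman \cite{vel09} for the constructive equivalence. Miller already used Orevkov's construction to obtain Scott sets. The zigzags were suggested by the crooked sets of Bing \cite{bin51}.

There are three chapters. Chapter 1 proves the approximation theorem, Chapter 2 derives the main result from it, and Chapter 3 deals with subtoposes of $\Eff$. We do not settle whether countability of the Dedekind reals forces them to \emph{equal} the Cauchy reals (Open Problem \ref{op:equal}).

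\subsection*{Prerequisites}
Chapters 1 and 2 need only elementary constructive analysis. Chapter 3 also uses basic recursion theory and the description of subtoposes of $\Eff$ by triposes, for which see \cite{lee11,jvo08}.

\chapter*{Preliminaries}
\addcontentsline{toc}{chapter}{Preliminaries}

\section*{Notations and rules}
\paragraph{Logic}
\begin{itemize}
\item Up to the end of Chapter 2 we reason internally in a topos with a natural numbers object $\N$. We use unique choice, definition by recursion and finitely many choices at a time, and no other form of choice.
\item An inhabited set is \defn{countable} if $\N$ maps onto it.
\end{itemize}

\paragraph{Real numbers}
\begin{itemize}
\item $\R$ is the set of Dedekind reals. It is an Archimedean lattice-ordered ring, in which $x\le y$ means $\neg(y<x)$ and $a<b$ implies $a<x\vee x<b$. Cauchy sequences with a modulus converge in $\R$.
\item Reals $x,y$ are \defn{apart} if $|x-y|>0$, equivalently if $x<y$ or $y<x$.
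\item A \defn{name} of $x$ is a sequence $(q_k)$ of rationals with $|x-q_k|\le 2^{-k}$. A real is \defn{Cauchy} if it has a name. The Cauchy reals form a subring $\RC\subseteq\R$ that is closed under $\min$ and $\max$.
\item A \emph{sequence of Cauchy reals} is a map $\N\to\RC$. Each term has a name, but there need not be a sequence of names.
\item We write $[x]_a^b=\max(a,\min(x,b))$, and $\|\cdot\|$ for the maximum norm on $\R^d$.
\end{itemize}

\paragraph{Miscellaneous}
\begin{itemize}
\item $X^*$ is the set of finite sequences in $X$, and $\alpha\res n$ is the initial segment of $\alpha$ of length $n$.
\item $\la n,k\ra$ is a computable bijection $\N\times\N\to\N$ that is increasing in $k$.
\end{itemize}

\subsection*{Three principles}
\begin{itemize}
\item \defn{WLPO}: for every $\alpha\in 2^\N$, either $\forall n\,\alpha(n)=0$ or $\neg\forall n\,\alpha(n)=0$.
\item The \defn{fan theorem}: let $T\subseteq 2^*$ be decidable and closed under initial segments. If $\forall\alpha\in2^\N\,\exists n\ \alpha\res n\notin T$, then for some $n$ the tree $T$ has no node of length $n$.
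\item \defn{Church's thesis}: every $\alpha\in2^\N$ is recursive.
\end{itemize}

\subsection*{Cantor's argument}
\begin{lemma*}
If a sequence $(x_n)$ of reals has a sequence of names, then some Cauchy real in $[0,1]$ is apart from every $x_n$.
\end{lemma*}
\begin{proof}
Start with $[0,1]$. Given the $n$-th interval, of length $3^{-n}$, read off from the name of $x_n$ a rational within $3^{-n}/12$ of $x_n$. Keep the right-hand third if this rational is at most the midpoint, and the left-hand third otherwise. Then $x_n$ is at distance at least $3^{-n}/12$ from the third that is kept. The left endpoints converge to the required real.
\end{proof}

\chapter{Countable complete sets of reals}

\section{Complete sets}
\begin{definition}
A \defn{lattice subspace} of $\R$ is a $\Q$-linear subspace that contains $1$ and is closed under absolute value, hence under $\min$ and $\max$. A lattice subspace $K$ is \defn{complete} if it contains the limit of every sequence $(x_r)$ in $K$ with $|x_{r+1}-x_r|\le2^{-r}$.
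\end{definition}

\begin{example}
The set $\R$ is complete. There is a least complete set, the Cauchy completion of $\Q$ inside $\R$ considered by Escard\'o and Simpson \cite{es01}. The lattice subspace $\RC$ is contained in every complete set, but need not be complete itself \cite{lub07}.
\end{example}

\begin{definition}
Let $L\subseteq K$ be lattice subspaces. We say that $L$ \defn{approximates} $K$ if for every sequence $(x_i)$ in $K$ there is a sequence $(w_i)$ in $L$ with $|x_i-w_i|\le1$ for all $i$.
\end{definition}

Applying the definition to $(x_i/\varepsilon_i)$, we may replace the bound $1$ by any sequence $(\varepsilon_i)$ of positive rationals. The same then holds for sequences in $K^d$. Trivially $K$ approximates itself.

\section{Approximate solutions}
The next proposition is where countability is used. No continuity is required of the map $g$.

\begin{proposition}\label{prop:solve}
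Let $K$ be complete and countable, let $L$ approximate $K$, and let $d\ge1$. For every bounded map $g:(L^d)^*\times L^d\to L^d$ there is a sequence $(s_k)$ in $L^d$ such that
\[
\|s_k-g((s_0,\ldots,s_{k-1}),s_k)\|\le1\qquad\text{for all $k$.}
\]
\end{proposition}

\begin{proof}
Let the integer $B\ge1$ bound $\|g\|$, and put $\delta_r=(4B)^{-r-1}$. Then
\begin{equation}\label{eq:tail}
B\sum_{r'>r}\delta_{r'}=\frac{B\delta_r}{4B-1}\le\frac{\delta_r}{3}.
\end{equation}
A finite power of a countable set is countable, so there is a surjection $v:\N\to K^d$. As $L$ approximates $K$, there is a sequence $(w_r)$ in $L^d$ with
\[
\|w_r-v_n\|\le\delta_r/2\qquad\text{whenever $r=\la n,k\ra$.}
\]
We define points $y_r$ and $s_{n,k}$ of $L^d$ by recursion on $r$. Put $y_0=0$, and for $r=\la n,k\ra$ put
\begin{align*}
s_{n,k}&=(w_r-y_r)/\delta_r,\\
y_{r+1}&=y_r+\delta_r\,g((s_{n,0},\ldots,s_{n,k-1}),s_{n,k}).
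\end{align*}
The points $s_{n,0},\ldots,s_{n,k-1}$ have been defined earlier, because the pairing is increasing in $k$.

We have $\|y_{r+1}-y_r\|\le B\delta_r\le2^{-r}$. So $(y_r)$ has a limit $y\in K^d$, and \eqref{eq:tail} gives $\|y-y_{r+1}\|\le\delta_r/3$. Take $n$ with $v_n=y$. For every $k$ we have, with $r=\la n,k\ra$,
\[
\delta_r\bigl(s_{n,k}-g((s_{n,0},\ldots,s_{n,k-1}),s_{n,k})\bigr)=w_r-y_{r+1}=(w_r-v_n)+(y-y_{r+1}).
\]
The right-hand side has norm at most $\delta_r/2+\delta_r/3$. Thus $s_k=s_{n,k}$ is as required.
\end{proof}

\begin{remark}
The conclusion looks like an instance of dependent choice. But the construction prepares a candidate sequence $(s_{n,k})_k$ for every $n$, and the single choice of an index of $y$ selects a candidate that is correct at all its terms.
\end{remark}

\section{Zigzags}
\begin{notation}
Let $\tau(s)$ be the distance from the real $s$ to the integers. If $m$ is an integer with $|s-m|<1$, then $\tau(s)$ is the minimum of $|s-m+1|$, $|s-m|$ and $|s-m-1|$. So $\tau$ maps every lattice subspace into itself. Put
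\[
h(s)=s-22\,\tau(s).
\]
The map $h$ is Lipschitz with constant $23$, and $|h(s)-s|\le11$. For integers $m$ we have $h(m)=m$ and $h(m+\frac12)=m-\frac{21}{2}$.
\end{notation}

The oscillation of $h$ is so large that a rough estimate of $h(s)$ excludes a point from each unit interval as a value of $s$. The excluded points cut the line into short pieces, and $s$ lies in exactly one of them. This is the content of the following proof.

\begin{proposition}\label{prop:zigzag}
Let $(s_k)$ be a sequence of Dedekind reals such that
\[
|h(s_{k+1})-2s_k|\le1\qquad\text{for all $k$.}
\]
Then $s_k/2^k$ converges to a real $t$ with $|t-s_0|\le12$, and $t$ is a \emph{Cauchy} real.
\end{proposition}

\begin{proof}
We have $|s_{k+1}-2s_k|\le12$. So the limit $t$ exists, and $|t-s_k/2^k|\le12/2^k$ for all $k$. It remains to find a name of $t$.

\textsc{Step 1.} For integers $a$ and $m$ define the rational number
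\[
c^a_m=\begin{cases}m&\text{if $|m-2a|>5$,}\\ m+\frac12&\text{if $|m-2a|\le5$.}\end{cases}
\]
It is strictly increasing in $m$. In the first case $|h(c^a_m)-2a|\ge6$. In the second case $h(c^a_m)=m-\frac{21}2\le2a-\frac{11}2$. So in both cases
\begin{equation}\label{eq:far}
|h(c^a_m)-2a|\ge\tfrac{11}2.
\end{equation}

\textsc{Step 2.} Suppose that $|s_k-a|\le2$. Then $|h(s_{k+1})-2a|\le5$. By \eqref{eq:far} and the Lipschitz bound,
\[
|s_{k+1}-c^a_m|\ge\tfrac1{46}\qquad\text{for every integer $m$.}
\]
Hence for each $m$ either $s_{k+1}<c^a_m$ or $c^a_m<s_{k+1}$. The first alternative holds for large $m$, and the second for large $-m$. So there is \emph{exactly one} integer $m$ with
\[
c^a_m<s_{k+1}<c^a_{m+1}.
\]
It satisfies $m<s_{k+1}<m+\frac32$, and in particular $|s_{k+1}-m|\le2$.

\textsc{Step 3.} By unique choice, Step 2 defines a map $(k,a)\mapsto(k+1,m)$ from the set of pairs $(k,a)$ with $|s_k-a|\le2$ to itself. Take one integer $a_0$ with $|s_0-a_0|\le2$, and iterate this map starting from $(0,a_0)$. We get a sequence of integers $(a_k)$ with $|s_k-a_k|\le2$. Then $|t-a_k/2^k|\le14/2^k$, so $k\mapsto a_{k+4}/2^{k+4}$ is a name of $t$.
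\end{proof}

\section{Approximation by Cauchy reals}
\begin{theorem}\label{thm:cauchy}
If $K$ is complete and countable, then $\RC$ approximates $K$.
\end{theorem}

\begin{proof}
Let $(x_i)$ be a sequence in $K$. To any sequence $(u_r)$ in $K$ associate the elements of $K$ given by
\[
s_{i,0}=12x_i,\qquad s_{i,k+1}=2s_{i,k}+u_{\la i,k\ra}.
\]
Note that $s_{i,k}$ depends only on the $u_r$ with $r<\la i,k\ra$. We may therefore define $g:K^*\times K\to K$ by
\[
g((u_0,\ldots,u_{r-1}),u)=22\,\tau(2s_{i,k}+u)\qquad\text{where $r=\la i,k\ra$.}
\]
This map is bounded by $11$. Proposition \ref{prop:solve}, with $L=K$ and $d=1$, gives a sequence $(u_r)$ such that
\[
|u_{\la i,k\ra}-22\,\tau(s_{i,k+1})|\le1\qquad\text{for all $i,k$.}
\]
As $u_{\la i,k\ra}=s_{i,k+1}-2s_{i,k}$, this says that $|h(s_{i,k+1})-2s_{i,k}|\le1$. Put
\[
w_i=\frac1{12}\lim_{k}\frac{s_{i,k}}{2^k}.
\]
Limits are unique, so this defines a sequence of reals. By Proposition \ref{prop:zigzag}, each $w_i$ is Cauchy and $|w_i-x_i|\le1$.
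\end{proof}

\begin{corollary}
If $K$ is complete and countable, then every element of $K$ is the limit of a sequence of Cauchy reals, and $K$ is the least complete set.
\end{corollary}

\begin{proof}
Given $x\in K$, take a sequence of Cauchy reals with $|w_r-x|\le2^{-r-1}$. Then $|w_{r+1}-w_r|\le2^{-r}$, so $x$ belongs to every complete set.
\end{proof}

The next corollary shows that Cantor's argument cannot survive for the Cauchy reals once the Dedekind reals are countable.

\begin{corollary}
If some complete set is countable, then there is a sequence of Cauchy reals such that no real is apart from all of its terms.
\end{corollary}

\begin{proof}
Let $v$ enumerate the complete set $K$, and take Cauchy reals $w_{n,k}$ with $|w_{n,k}-v_n|\le2^{-k}$. We arrange the numbers $w_{n,k}+q$, for $q\in\Q$, in a sequence.

Suppose that $z$ is apart from all of them. Then $z-w_{n,k}$ is apart from every rational, so there is a unique integer $m_{n,k}$ with $m_{n,k}<2^k(z-w_{n,k})<m_{n,k}+1$. It follows that $v_n-v_0$ is within $2^{2-k}$ of $(m_{0,k}-m_{n,k})2^{-k}$. So $(v_n-v_0)_n$ has a sequence of names. But this sequence enumerates $K\supseteq\RC$, which contradicts Cantor's argument.
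\end{proof}

\chapter{Cantor's theorem without choice}
In Sections \ref{sec:fixed}--\ref{sec:fan} we assume that there is a complete and countable set $K$.

\section{Approximate fixed points}\label{sec:fixed}
We now apply Proposition \ref{prop:solve} a second time. By Theorem \ref{thm:cauchy} we may do so with $L=\RC$, and hence with maps that are defined only on Cauchy reals.

\begin{proposition}\label{prop:fixed}
Let $L$ be $K$ or $\RC$. Let $a<b$ and $\varepsilon>0$ be rational, let $d\ge1$, and put $D=(L\cap[a,b])^d$. For every map $f:D\to D$ there is $z\in D$ with $\|z-f(z)\|\le\varepsilon$.
\end{proposition}

\begin{proof}
In either case $L$ approximates $K$. Let $\pi:L^d\to D$ apply $[\,\cdot\,]_a^b$ to each coordinate. It fixes $D$ and does not increase distances. The map $g(\sigma,s)=f(\pi(\varepsilon s))/\varepsilon$ is bounded. So the first term $s$ of the sequence given by Proposition \ref{prop:solve} satisfies $\|\varepsilon s-f(\pi(\varepsilon s))\|\le\varepsilon$. For $z=\pi(\varepsilon s)$ we get
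\[
\|z-f(z)\|=\|\pi(\varepsilon s)-\pi(f(z))\|\le\|\varepsilon s-f(z)\|\le\varepsilon.\qedhere
\]
\end{proof}

\section{The weak limited principle of omniscience}
\begin{proposition}\label{prop:wlpo}
WLPO is false.
\end{proposition}

\begin{proof}
Assume WLPO. If $(q_k)$ is a name of $x$, then $x\le\frac12$ is equivalent to $\forall k\ (q_k\le\frac12+2^{-k})$. So $x\le\frac12$ is decidable for Cauchy reals $x$. By unique choice we get a map of $\RC\cap[0,1]$ into itself,
\[
f(x)=\begin{cases}1&\text{if $x\le\frac12$,}\\0&\text{otherwise.}\end{cases}
\]
It satisfies $|x-f(x)|\ge\frac12$ everywhere, contrary to Proposition \ref{prop:fixed}.
\end{proof}

\section{The fan theorem}\label{sec:fan}
Fix a decidable tree $T\subseteq2^*$ such that every $\alpha\in2^\N$ has an initial segment outside $T$. We build a map of the Cauchy points of a square whose approximate fixed points reveal a level at which $T$ is empty.

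\begin{notation}
For $\sigma\in2^*$ let $I_\sigma\subseteq[0,1]$ be the closed interval of length $3^{-|\sigma|}$ that corresponds to $\sigma$ in the middle-third construction. Let $C_n$ be the union of the $I_\sigma$ with $\sigma\in T$ and $|\sigma|=n$. Then $C_{n+1}\subseteq C_n$, and it is decidable whether $C_n$ is empty. If $C_n$ is inhabited, put
\[
m_n=\min C_n,\qquad d_n(x)=\min(1,\operatorname{dist}(x,C_n)).
\]
If it is empty, put $m_n=0$ and $d_n(x)=1$. The number $d_n(x)$ is non-decreasing in $n$, and it is Cauchy if $x$ is.
\end{notation}

\begin{lemma}\label{lem:leave}
For every Cauchy real $x$ there is $n$ with $d_n(x)>0$.
\end{lemma}

\begin{proof}
Take a name of $x$, and define $\alpha\in2^\N$ by recursion. Given $\sigma=\alpha\res n$, read off from the name a rational within $3^{-n}/12$ of $x$. Put $\alpha(n)=0$ if this rational is at most the midpoint of $I_\sigma$, and $\alpha(n)=1$ otherwise. The outer third of $I_\sigma$ that is not selected is at distance at least $3^{-n}/12$ from $x$.

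Take $n$ with $\alpha\res n\notin T$. Every node of $T$ of length $n$ differs from $\alpha\res n$, so its interval lies in one of the first $n$ thirds that were not selected. Hence $d_n(x)>0$.
\end{proof}

\begin{construction}\label{con:orevkov}
For $z=(z_0,z_1)\in\RC^2$ put
\[
u_n=4^n\min(d_n(z_0),d_n(z_1)),\qquad\lambda_n=[2-u_n]_0^1.
\]
We have $u_{n+1}\ge4u_n$. By Lemma \ref{lem:leave}, $\lambda_n=0$ for all large $n$. For $i=0,1$ put
\begin{align*}
\gamma_i(z)&=m_i+\sum_{n\equiv i\ (\mathrm{mod}\ 2)}\lambda_n(m_{n+2}-m_n),\\
M(z)&=2+8\sum_n4^n\lambda_n,\\
p_i(z)&=[M(z)(z_i-\gamma_i(z))]_{-1}^1.
\end{align*}
The sums are finite, and they do not depend on where they are cut off. So these are well-defined maps $\RC^2\to\RC$. Write $p=(p_0,p_1)$. They have the following properties.
\begin{itemize}
\item[(a)] \emph{$0\le\gamma_i(z)\le1$.}
\item[(b)] \emph{For each $z$ there is $k$ such that $C_{k+1}$ is empty or $\|p(z)\|=1$.}
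\end{itemize}
\end{construction}

\begin{proof}
For each $n$ we have $u_n<1$ or $u_n>\frac12$, and $u_n>1$ for some $n$. After finitely many choices we find $k$ such that $u_k>\frac12$ and $u_n<1$ for all $n<k$. Then $\lambda_n=1$ for $n<k$. Since $u_{k+1}>2$, we have $\lambda_n=0$ for $n>k$. The sums telescope, giving
\[
\gamma_i(z)=\begin{cases}(1-\lambda_k)m_k+\lambda_km_{k+2}&\text{if $i\equiv k\pmod2$,}\\ m_{k+1}&\text{otherwise.}\end{cases}
\]
This proves (a).

We also have $M(z)\ge2\cdot4^k$. For $k=0$ this is clear, and for $k>0$ it follows from $\lambda_{k-1}=1$. Suppose that $C_{k+1}$ is inhabited, and let $i\not\equiv k\pmod 2$. Then $\gamma_i(z)=m_{k+1}\in C_k$, so
\[
|z_i-\gamma_i(z)|\ge d_k(z_i)\ge4^{-k}u_k>\tfrac12\,4^{-k}.
\]
Therefore $|p_i(z)|=1$. This proves (b).
\end{proof}

\begin{proposition}\label{prop:fan}
The fan theorem is true.
\end{proposition}

\begin{proof}
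Let $T$ be as above, let $D=(\RC\cap[-1,2])^2$, and put $f(z)=z-p(z)$.

We check that $f$ maps $D$ into $D$. Suppose that $z\in D$ and $z_i-p_i(z)<-1$. Then $p_i(z)>0$, so $z_i>\gamma_i(z)\ge0$. As $p_i(z)\le1$, this gives $z_i-p_i(z)>-1$, a contradiction. Hence $z_i-p_i(z)\ge-1$, and symmetrically $z_i-p_i(z)\le2$.

By Proposition \ref{prop:fixed} there is $z\in D$ with $\|p(z)\|\le\frac12$. By Construction \ref{con:orevkov}(b), some $C_{k+1}$ is empty. That is, $T$ has no node of length $k+1$.
\end{proof}

\begin{corollary}
If a sequence of open intervals with rational endpoints covers $K\cap[0,1]$, then finitely many of them cover $[0,1]$.
\end{corollary}

\begin{proof}
Let $T$ consist of those $\sigma\in2^*$ whose closed dyadic interval is not contained in any of the first $|\sigma|$ given intervals. Every $\alpha$ leaves $T$, since $\sum_i\alpha(i)2^{-i-1}\in K$. So for some $n$, each closed dyadic interval of length $2^{-n}$ lies in one of the first $n$ given intervals. This remains true when the dyadic intervals are enlarged by a small positive rational, and the enlarged intervals cover $[0,1]$.
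\end{proof}

\section{The main theorem}
We collect what has been proved, and drop the standing assumption.

\begin{theorem}\label{thm:main}
The following is valid in every topos with a natural numbers object. Let $K$ be the set of Dedekind reals, or any complete set of reals. If $K$ is countable, then
\begin{itemize}
\item[(a)] $\RC$ approximates $K$,
\item[(b)] every self-map of the $K$-points, or of the Cauchy points, of a cube $[a,b]^d$ with rational $a<b$ has $\varepsilon$-approximate fixed points for all $\varepsilon>0$,
\item[(c)] WLPO is false, and
\item[(d)] the fan theorem is true. \qed
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:cantor}
No complete set of reals is countable, and in particular Cantor's theorem holds,
\begin{itemize}
\item[(i)] if WLPO holds,
\item[(ii)] if Church's thesis holds,
\item[(iii)] in every locally connected Grothendieck topos.
\end{itemize}
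\end{corollary}

\begin{proof}
(i) follows from Theorem \ref{thm:main}(c).

(ii) Kleene's tree is a decidable tree with nodes of every length, which every recursive sequence leaves. This is provable constructively; see \cite[Chapter 4]{td88}. So Church's thesis refutes the fan theorem, and Theorem \ref{thm:main}(d) applies.

(iii) In a locally connected topos the constant object functor preserves exponentials \cite[C3.3]{ele}. Hence $2^\N$ is the constant object on the ordinary Cantor space. It is thus the coproduct of $\{\alpha\mid\forall n\,\alpha(n)=0\}$ and $\{\alpha\mid\exists n\,\alpha(n)=1\}$, and WLPO holds.
\end{proof}

\begin{remark}\label{rmk:sheaves}
Corollary \ref{cor:cantor}(i) cannot be improved to say that every sequence has a real apart from all its terms. A well-known example is given by the topos of sheaves on the real line. It is locally connected, and its Dedekind reals are the continuous functions. Let $x$ be the identity function, and consider the reals $q$ and $x+q$ for $q\in\Q$. A continuous function on an interval that is apart from every rational is constant. It then meets some $x+q$.
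\end{remark}

\begin{openproblem}\label{op:equal}
Suppose that $\R$ is countable. Does it follow that $\R=\RC$, or that the fixed points in Proposition \ref{prop:fixed} can be made exact?
\end{openproblem}

\chapter{Subtoposes of $\Eff$}
From now on we reason classically. Throughout, $j:\PN\to\PN$ represents a non-degenerate local operator on $\Eff$, and $\Eff_j$ is the corresponding subtopos. We say that $j$ \defn{has countable reals} if the Dedekind reals are countable in $\Eff_j$. As $\Eff_j$ is two-valued, the alternative is that Cantor's theorem holds there.

\section{Effective sets}
For $p,q\subseteq\N$, let $p\RI q$ be the set of indices of partial recursive functions that are defined on $p$ and map $p$ into $q$. We have $j\le j'$ if some number lies in $j(p)\RI j'(p)$ for all $p$, and this means that $\Eff_{j'}$ is contained in $\Eff_j$. The axioms of a local operator provide partial recursive functions $\ret$ and $\bind$ such that, for all $p$ and $q$,
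\[
x\in p\ \Longrightarrow\ \ret(x)\in j(p),\qquad
a\in j(p),\ e\in(p\RI j(q))\ \Longrightarrow\ \bind(a,e)\in j(q).
\]

\begin{definition}
A number $a$ \defn{tracks} a function $\alpha:\N\to\N$ in $j$ if $a\in(\{n\}\RI j(\{\alpha(n)\}))$ for all $n$. A subset of $\N$ is \defn{effective in $j$} if its characteristic function is tracked in $j$; this is the notion of \cite[\S3.4]{lee11}. We write $\I(j)$ for the collection of these sets.
\end{definition}

\begin{remark}\label{rmk:logic}
We recall how formulas are realized in $\Eff_j$ \cite[Chapter 1]{lee11}. The clauses are those of $\Eff$, except that $j$ is applied to the conclusion of an implication or a universal quantification. Non-degeneracy means that $j(p)$ is empty exactly when $p$ is. We need the following consequences.
\begin{itemize}
\item An element of $2^\N$, given with a realizer of its existence, has an underlying ordinary sequence, and a tracking of that sequence is computable from the realizer. The global elements of $2^\N$ are the members of $\I(j)$.
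\item A Dedekind cut, given with a realizer of the cut axioms, has an underlying ordinary real. Equality of reals is $\neg\neg$-stable, so the equality of two cuts is uniformly realized whenever their underlying reals agree.
\item The global sections functor $\Gamma:\Eff_j\to\Set$ is the sheafification for $\neg\neg$. So it preserves monos, epis and $\N$.
\end{itemize}
\end{remark}

\begin{lemma}\label{lem:run}
There is a partial recursive function $\mathrm{run}$ such that $\mathrm{run}(e,a)\in j(\{y\})$ whenever $a$ tracks $\alpha$ in $j$ and $\varphi^\alpha_e(0)=y$.
\end{lemma}

\begin{proof}
By the recursion theorem, define $R(c,a)$ on machine configurations $c$ as follows. Run the machine from $c$ until it halts or asks a question. If it halts with output $y$, return $\ret(y)$. If it asks for the value at $n$, return $\bind(a(n),\lambda v.R(c_v,a))$, where $c_v$ is the configuration after the answer $v$.

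Suppose that the computation from $c$ with oracle $\alpha$ halts with output $y$. By induction on the number of questions it asks, $R(c,a)\in j(\{y\})$. Let $\mathrm{run}(e,a)$ be the value of $R$ at the initial configuration.
\end{proof}

It follows that $\I(j)$ is a Turing ideal, and that every function computable from a member of $\I(j)$ is tracked in $j$. Recall that a \defn{Scott set} is a Turing ideal that contains a path through each infinite binary tree belonging to it. A set has \defn{PA degree} if it computes a path through each infinite recursive binary tree. Every Scott set contains a set of PA degree.

\section{Where Cantor's theorem holds}
\begin{proposition}\label{prop:scott}
If $j$ has countable reals, then $\I(j)$ is a countable Scott set, and WLPO fails in $\Eff_j$.
\end{proposition}

\begin{proof}
The failure of WLPO is Theorem \ref{thm:main}(c). Applying $\Gamma$ to an epi $\N\to\R$ and to the middle-third embedding $2^\N\to\R$ shows that $\I(j)$ is countable.

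Let $T\in\I(j)$ be a binary tree with no path in $\I(j)$. It is a decidable tree in $\Eff_j$. Given a tracking of some $\alpha\in2^\N$, apply Lemma \ref{lem:run} to the machine with oracle $\alpha\oplus T$ that searches for $n$ with $\alpha\res n\notin T$. The search halts because $\alpha\in\I(j)$. So $\forall\alpha\,\exists n\ \alpha\res n\notin T$ is realized. By Theorem \ref{thm:main}(d), it is true in $\Eff_j$ that some level of $T$ is empty. Hence $T$ is finite.
\end{proof}

Among the examples studied in \cite{lee11} are the local operators $\mathcal{O}^\alpha_m$, for $1<2m<\alpha\le\omega$, generated by the subsets of $\alpha$ that omit $m$ points. Another is the operator $\mathcal{F}^*$ of Pitts \cite{pit81}. It is the least $j$ for which the sets $j(\{m\mid m\ge n\})$, for $n\in\N$, have a common element.

\begin{corollary}\label{cor:examples}
Cantor's theorem holds in $\Eff_j$ if $j\le\mathcal{O}^\alpha_m$, if $j$ is at most the Lifschitz operator, or if $j\ge\mathcal{F}^*$.
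\end{corollary}

\begin{proof}
Only recursive sets are effective in $\mathcal{O}^\alpha_m$ \cite[\S3.5]{lee11}. The same is true of the Lifschitz subtopos \cite{jvo96}, since Church's thesis holds there. The recursive sets do not form a Scott set, so Proposition \ref{prop:scott} covers the first two cases.

Let $j\ge\mathcal{F}^*$, and let $c$ lie in every $j(\{m\mid m\ge n\})$. Given a tracking of $\alpha\in2^\N$, apply $\bind$ to $c$ and the procedure that, on input $m$, inspects $\alpha(0),\ldots,\alpha(m)$ and reports whether it has seen a $1$. Let $n$ be the position of the first $1$ in $\alpha$, or $0$ if there is none. The report correctly decides whether $\alpha$ contains a $1$ for every $m\ge n$. So WLPO is realized.
\end{proof}

\section{Miller sequences}
To show that Proposition \ref{prop:scott} is sharp we need examples. The ideas of this section are due to Miller \cite{mil04} and to Bauer and Hanson \cite{bh24}. We include proofs because we need the statements in an effective form, and for subtoposes of $\Eff$.

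\begin{definition}
Let $\mu\in[0,1]^\N$. An \defn{oracle for $\mu$} is a function $\alpha:\N\times\N\to\Q$ with $|\alpha(n,k)-\mu_n|<2^{-k}$. A number $e$ is a \defn{$\mu$-index} of a real $x$ if $\varphi^\alpha_e$ is a name of $x$ for every oracle $\alpha$ for $\mu$. We call $\mu$ a \defn{Miller sequence} if $\mu_e=x$ whenever $e$ is a $\mu$-index of some $x\in[0,1]$.
\end{definition}

\begin{lemma}\label{lem:class}
There is a non-empty effectively closed set $\mathcal{M}\subseteq[0,1]^\N$ consisting of Miller sequences.
\end{lemma}

\begin{proof}
For a finite partial function $\rho$ from $\N\times\N$ to $\Q$, let $H_\rho(\mu)$ be the minimum of $1$ and the numbers $\max(0,2^{-k}-|\rho(n,k)-\mu_n|)$ for $(n,k)$ in the domain of $\rho$. Then $H_\rho(\mu)>0$ if and only if $\rho$ extends to an oracle for $\mu$.

For each $e$, effectively enumerate the triples $(\rho,k,q)$ such that $\varphi_e^\rho(k)$ halts with output $q\in\Q$, at most one at each stage. If such a triple appears at stage $i$, put
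\[
G_{e,i}(\mu)=H_\rho(\mu)\cdot\Bigl[\,[\mu_e]_{q-2^{-k}}^{q+2^{-k}}-\mu_e\Bigr]_{-1}^1,
\]
and otherwise put $G_{e,i}=0$. The formula
\[
\Phi(\mu)_e=\Bigl[\mu_e+\sum_i2^{-i}G_{e,i}(\mu)\Bigr]_0^1
\]
defines a computable map of $[0,1]^\N$ into itself. Its set $\mathcal{M}$ of fixed points is effectively closed. It is non-empty by Brouwer's theorem for the Hilbert cube.

Let $\mu\in\mathcal{M}$, and let $e$ be a $\mu$-index of $x\in[0,1]$. Suppose that $\mu_e<x$. Every enumerated triple with $H_\rho(\mu)>0$ satisfies $|q-x|\le2^{-k}$. So all $G_{e,i}(\mu)$ are non-negative, and one coming from a triple with $2^{1-k}<x-\mu_e$ is positive. Since $\mu_e<1$, we get $\Phi(\mu)_e>\mu_e$, a contradiction. The case $\mu_e>x$ is symmetric.
\end{proof}

\begin{construction}\label{con:jmu}
For $\mu\in[0,1]^\N$ put
\[
j_\mu(p)=\{e\mid\text{$\varphi_e^\alpha(0)$ is defined and lies in $p$, for every oracle $\alpha$ for $\mu$}\}.
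\]
\begin{itemize}
\item[(a)] \emph{This is a non-degenerate local operator. A set is effective in $j_\mu$ if and only if one machine computes it from every oracle for $\mu$.}
\item[(b)] \emph{If $\mu$ is a Miller sequence, then $j_\mu$ has countable reals.}
\end{itemize}
\end{construction}

\begin{proof}
(a) is immediate from the $s$-$m$-$n$ theorem, by composing oracle machines.

(b) The $\neg\neg$-stable predicates $q<\mu_n$ and $\mu_n<q$ form a Dedekind cut in $\Eff_{j_\mu}$, uniformly in $n$: the witnesses that the cut axioms ask for can be found by consulting any oracle for $\mu$. So $\mu$ gives a map $\N\to[0,1]$ in the topos.

Suppose that we are given a realizer for a cut in $[0,1]$ with underlying real $x$. With any oracle for $\mu$ we can evaluate the realizer of locatedness, and so approximate $x$ to any precision. This computes a $\mu$-index $e$ of $x$ from the given realizer. Since $\mu_e=x$, Remark \ref{rmk:logic} shows that surjectivity onto $[0,1]$ is realized. Every Dedekind real lies in $[m,m+2]$ for some integer $m$, so $(m,n)\mapsto m+2\mu_n$ is onto $\R$.
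\end{proof}

\begin{proposition}\label{prop:every}
For every countable Scott set $\mathcal{S}$ there is a Miller sequence $\mu$ with $\I(j_\mu)=\mathcal{S}$.
\end{proposition}

\begin{proof}
Write $\mathcal{S}=\{X_0,X_1,\ldots\}$. Say that a real is in $\mathcal{S}$ if its binary expansion is. Note that the binary expansion of each coordinate of a sequence $\mu$ is effective in $j_\mu$: it is recursive if the coordinate is rational, and otherwise it can be read from any oracle for $\mu$.

Call a \emph{condition} a non-empty set $P$ obtained from $\mathcal{M}$ by prescribing values in $\mathcal{S}$ for finitely many coordinates. Let $Y\in\mathcal{S}$ be the join of the prescribed values. By effective compactness, the projection $P_n$ of $P$ to the $n$-th coordinate is effectively closed relative to $Y$. Since $\mathcal{S}$ is a Scott set, $P_n$ has a member in $\mathcal{S}$. So any coordinate can be prescribed in a smaller condition.

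We claim that some $P_n$ contains an interval. Suppose not, and take $\mu\in P$. Then $Y$ can find, given $n$ and a rational interval, a rational $r\notin P_n$ in the open middle third of that interval. Any oracle for $\mu$ computes $Y$ and decides whether $\mu_n<r$ or $r<\mu_n$. So it selects an outer third that omits $\mu_n$, and the selection does not depend on the oracle. Doing this for $n=0,1,\ldots$, starting from $[0,1]$, gives a $\mu$-index of a real in $[0,1]$ that differs from every $\mu_n$. This is impossible for a Miller sequence, and the claim follows.

Every interval contains a real in $\mathcal{S}$ that computes $X_k$. So we can build a decreasing sequence of conditions, in which step $k$ prescribes the $k$-th coordinate and also gives some coordinate a value that computes $X_k$. By compactness the conditions have a common point $\mu$. Each $X_k$ is effective in $j_\mu$. Conversely, if $D$ is effective in $j_\mu$, then the point of the middle-third set that codes $D$ has a $\mu$-index. So that point is a coordinate of $\mu$, and $D\in\mathcal{S}$.
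\end{proof}

\section{The classification}
\begin{theorem}\label{thm:class}
\mbox{}
\begin{itemize}
\item[(a)] A collection of subsets of $\N$ equals $\I(j)$ for some non-degenerate $j$ with countable reals if and only if it is a countable Scott set.
\item[(b)] For non-degenerate $j$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Eff_j$ is contained in a subtopos of $\Eff$ with countable reals.
\item[(ii)] Some set of PA degree is effective in $j$.
\item[(iii)] $j_\mu<j$ for some Miller sequence $\mu$.
\end{itemize}
\end{itemize}
In particular, no subtopos of $\Eff$ is maximal among those with countable reals.
\end{theorem}

\begin{proof}
(a) Combine Proposition \ref{prop:scott}, Proposition \ref{prop:every} and Construction \ref{con:jmu}(b).

(b) If $j'\le j$ has countable reals, then $\I(j')$ is a Scott set contained in $\I(j)$. So (i) implies (ii). By Construction \ref{con:jmu}(b), (iii) implies (i).

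Assume (ii), and let $X\in\I(j)$ have PA degree. The map $2^\N\to[0,1]^\N$ given by binary expansions is a computable surjection, so the preimage of $\mathcal{M}$ is a non-empty $\Pi^0_1$ class. Hence $X$ computes an oracle $\alpha$ for some $\mu\in\mathcal{M}$. Let $a$ track $\alpha$ in $j$. By Lemma \ref{lem:run}, $\lambda e.\,\mathrm{run}(e,a)$ maps $j_\mu(p)$ into $j(p)$ for all $p$. So $j_\mu\le j$.

By Cantor's argument, $\alpha$ computes a real in $[0,1]$ that differs from every $\mu_n$. Its binary expansion is effective in $j$. It is not effective in $j_\mu$, because the real has no $\mu$-index. Thus $j_\mu<j$, which is (iii).
\end{proof}

\begin{openproblem}
Is there a non-degenerate subtopos with countable reals that is \emph{basic} in the sense of \cite{lee11}?
\end{openproblem}

\begin{thebibliography}{99}
\addcontentsline{toc}{chapter}{Bibliography}

\bibitem[ASM26]{am26} J. Abou Samra and D. A. Madore, \emph{An order-reversing embedding of Turing degrees into Arthur--Nimue--Merlin degrees}, arXiv:2603.19946.

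\bibitem[Bai85]{bai85} G. Baigger, \emph{Die Nichtkonstruktivit\"at des Brouwerschen Fixpunktsatzes}, Arch. Math. Logik Grundlag. 25 (1985), 183--188.

\bibitem[BH24]{bh24} A. Bauer and J. E. Hanson, \emph{The countable reals}, arXiv:2404.01256.

\bibitem[Bin51]{bin51} R. H. Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. 71 (1951), 267--273.

\bibitem[BlH19]{blh19} I. Blechschmidt and M. Hutzler, \emph{A constructive Knaster--Tarski proof of the uncountability of the reals}, arXiv:1902.07366.

\bibitem[ES01]{es01} M. Escard\'o and A. Simpson, \emph{A universal characterization of the closed Euclidean interval}, Proc. 16th IEEE Symposium on Logic in Computer Science, 2001.

\bibitem[Hyl82]{hyl82} J. M. E. Hyland, \emph{The effective topos}, The L. E. J. Brouwer Centenary Symposium, North-Holland, 1982, 165--216.

\bibitem[Joh02]{ele} P. T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

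\bibitem[Kih23]{kih23} T. Kihara, \emph{Lawvere--Tierney topologies for computability theorists}, Trans. Amer. Math. Soc. Ser. B 10 (2023); arXiv:2106.03061.

\bibitem[KN26]{kn26} T. Kihara and M. Ng, \emph{The game-theoretic Kat\v{e}tov order and idealised effective subtoposes}, arXiv:2602.08138.

\bibitem[Lee11]{lee11} S. Lee, \emph{Subtoposes of the effective topos}, Master's thesis, Utrecht University, 2011; arXiv:1112.5325.

\bibitem[LvO13]{lvo13} S. Lee and J. van Oosten, \emph{Basic subtoposes of the effective topos}, Ann. Pure Appl. Logic 164 (2013), 866--883.

\bibitem[Lub07]{lub07} R. Lubarsky, \emph{On the Cauchy completeness of the constructive Cauchy reals}, Math. Log. Q. 53 (2007); arXiv:1510.00639.

\bibitem[Mil04]{mil04} J. S. Miller, \emph{Degrees of unsolvability of continuous functions}, J. Symbolic Logic 69 (2004), 555--584.

\bibitem[Ore63]{ore63} V. P. Orevkov, \emph{A constructive map of the square into itself which moves every constructive point}, Dokl. Akad. Nauk SSSR 152 (1963), 55--58.

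\bibitem[Pit81]{pit81} A. M. Pitts, \emph{The theory of triposes}, PhD thesis, University of Cambridge, 1981.

\bibitem[TvD88]{td88} A. S. Troelstra and D. van Dalen, \emph{Constructivism in Mathematics}, Vol. I, North-Holland, 1988.

\bibitem[vO96]{jvo96} J. van Oosten, \emph{Two remarks on the Lifschitz realizability topos}, J. Symbolic Logic 61 (1996), 70--79.

\bibitem[vO08]{jvo08} J. van Oosten, \emph{Realizability: An Introduction to its Categorical Side}, Elsevier, 2008.

\bibitem[Vel09]{vel09} W. Veldman, \emph{Brouwer's approximate fixed-point theorem is equivalent to Brouwer's fan theorem}, Logicism, Intuitionism, and Formalism, Springer, 2009, 277--299.

\end{thebibliography}
\end{document}
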